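\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[A counterexample to Heil's conjecture]{Convex bodies of given minimal width in three-space and a counterexample to Heil's conjecture on the least volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to P\'al, regular triangles have the least area among convex domains of given minimal width. The conjectured solution of the three-dimensional problem is a body with tetrahedral symmetry constructed by Heil in 1978. We disprove this conjecture, showing that the Heil body is not even a local minimizer, and we determine the unique minimizer among bodies with tetrahedral symmetry. For arbitrary convex bodies of minimal width one, we raise the lower bound on the volume from $2/9$ to $\sqrt6/9$, which is within nine percent of the truth.
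\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body, that is, a compact convex set with interior points. Its support function is denoted by $h_K$, and its orthogonal projection along a unit vector $u$ by $K|u^\bot$. The symbols $V(\cdot)$ and $A(\cdot)$ stand for volume and area. The minimal width of $K$ is
$$
w(K)=\min\{h_K(u)+h_K(-u)\colon \|u\|=1\}.
$$
We have $w(K)\geq 1$ exactly when $K$ contains a unit segment in every direction. Thus the isominwidth problem, which asks for the least volume of a convex body of minimal width one, is the convex form of Kakeya's problem. P\'al \cite{Pal21} solved it for $n=2$ in 1921 by proving
\begin{equation}\label{Pal}
A(K)\geq w(K)^2/\sqrt3,
\end{equation}
where equality holds for regular triangles.

In $\R^3$, the problem has been open ever since. Among bodies of revolution, the minimizer is a cone of volume $\pi/9$ (see Campi, Colesanti, Gronchi \cite{CCG96}). The regular tetrahedron $T$ of edge length $\sqrt2$ does better, as $w(T)=1$ and $V(T)=\frac13$. Heil \cite{Hei78} found a still smaller body inside $T$. For each edge of $T$, take the unit circle that touches this edge and is centered at the midpoint of the opposite edge, and keep its short arc between the two altitudes of $T$ issuing from the ends of the edge. On each altitude, mark the point at distance one from the corresponding facet. The \emph{Heil body} $H$ is the convex hull of these six arcs and four points. It satisfies
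$$
w(H)=1\mbox{ \ and \ }V(H)=0.29845\ldots,
$$
and Heil's conjecture states that $H$ solves the isominwidth problem in $\R^3$. (Another conjecture of Heil, about reduced bodies, is the subject of Pan, Jin \cite{PaJ26}.) Our main result is that this is not the case.

\begin{theorem}\label{counter}
There exists a convex body $K\subset\R^3$ with $w(K)=1$ and
$$
V(K)<V(H)-10^{-6}.
$$
Moreover, there are convex bodies of minimal width one and of volume less than $V(H)$ arbitrarily close to $H$ in the Hausdorff metric.
\end{theorem}

These examples keep all symmetries of $T$. In this class, we solve the problem completely. The extremal body $\widetilde H$, defined in Section~\ref{secsym}, is again the convex hull of four points and six planar arcs, but the middle parts of the arcs are not circular.

\begin{theorem}\label{symmetric}
If a convex body $K\subset \R^3$ with $w(K)=1$ is invariant under the symmetry group of a regular tetrahedron, then
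$$
V(K)\geq V(\widetilde H),
$$
and equality holds only for the congruent copies of $\widetilde H$.
\end{theorem}

We note that the gain is small: $V(H)-V(\widetilde H)$ is between $10^{-6}$ and $3\cdot 10^{-5}$.

Next we drop the symmetry assumption. Firey \cite{Fir65} proved $V(K)\geq w(K)^3/(3\sqrt3)$. The best estimate we are aware of is $V(K)\geq \frac29\,w(K)^3$ (see K. Bezdek \cite[Theorem~6.2]{Bez09}). We improve it by way of a sharp inequality for the smallest projection.

\begin{theorem}\label{lower}
Any convex body $K\subset\R^3$ satisfies
$$
V(K)\geq \frac{\sqrt2}{3}\,w(K)\min_{u\in S^2}A(K|u^\bot)\geq\frac{\sqrt6}{9}\,w(K)^3.
$$
The first inequality is an equality for regular tetrahedra.
\end{theorem}

Hence the least volume of a convex body of minimal width one lies between $0.2721$ and $0.2985$. We do not determine it, and it remains open whether $\widetilde H$ is extremal among all convex bodies.

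The idea behind Theorems~\ref{counter} and \ref{symmetric} has a planar analogue in the proof of the Blaschke--Lebesgue theorem by B\"or\"oczky, Sagmeister \cite{BoS22}, whose use of caps has its roots in \cite{Pal21}. They reduce a domain to a core with three disjoint congruent caps, and then compare the area gained and the area lost when the core grows and the tips of the caps retreat by the same amount. Our core is an octahedron, and it carries four caps. In the plane, this exchange never decreases the area. At the Heil body, it does decrease the volume, and the width can be preserved by bending the arcs. The bending is described by the classical order reversing coupling of one-dimensional optimal transport and its Kantorovich potential. For Theorem~\ref{lower}, the core is a square, found by a topological argument of the kind used by Makeev \cite{Mak03} and Makeev, Zvagel'skii \cite{MaZ13}.

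For stability versions of \eqref{Pal}, see Lucardesi, Zucco \cite{LuZ24} and Fodor, Sagmeister \cite{FoS26}. Spectral analogues are due to Bogosel \cite{Bog26}, and the hyperbolic problem is treated by B\"or\"oczky, Freyer, Sagmeister \cite{BFS25}. Our reference for the Brunn--Minkowski theory is Schneider \cite{Sch14}.

\section{Octahedra with four caps}

Let $G$ be the group of the $24$ linear maps of $\R^3$ that permute the coordinates $x,y,z$ and change an even number of signs. It is the symmetry group of $T=\conv G(\frac12,\frac12,\frac12)$, and it acts as the full permutation group on the linear forms
$$
\ell_1=x+y+z,\quad \ell_2=x-y-z,\quad \ell_3=-x+y-z,\quad \ell_4=-x-y+z.
$$
Throughout the paper, we set
$$
N(s,t)=\sqrt{1-2s^2-2t^2}\mbox{ \ and \ }u(a,b)=\left(\tfrac{a+b}2,\tfrac{a-b}2,1\right),
$$
so that $\|u(a,b)\|^2=1+\frac12(a^2+b^2)$.

We call a continuous, concave and non-increasing function $\varphi\colon[0,p]\to\R$ with $\varphi(p)=p>0$ a \emph{profile}. Writing $m=\varphi(0)$ and $d(t)=\varphi(t)-t$, we define
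$$
K_\varphi=\conv G\{(t,t,\varphi(t))\colon 0\leq t\leq p\}
\mbox{ \ and \ }
J(\varphi)=\frac23m^3+6\int_0^p d(t)^2\,dt.
$$

\begin{lemma}\label{volume}
If $\varphi$ is a profile with $\varphi'\geq -1$, then $V(K_\varphi)=J(\varphi)$.
\end{lemma}
\begin{proof}
The concave function $\alpha(t)=2t+\varphi(t)$ increases strictly from $m$ to $3p$. Let $\psi=m$ on $(-\infty,m]$, and let $\psi=\varphi\circ\alpha^{-1}$ on $[m,3p]$. Then $\psi$ is concave and non-increasing, and hence
$$
L=\{\max\nolimits_i\ell_i\leq 3p\mbox{ and }\psi(\max\nolimits_i\ell_i)+\min\nolimits_i\ell_i\geq 0\}
$$
is a $G$-invariant convex set. The values of the $\ell_i$ at $(t,t,\varphi(t))$ are $\alpha(t)$, $-\varphi(t)$, $-\varphi(t)$ and $\varphi(t)-2t$, so $K_\varphi\subset L$.

The part of $L$ where $\max_i\ell_i\leq m$ is the octahedron $\conv G(0,0,m)\subset K_\varphi$ of volume $\frac43m^3$. For $t>0$, the part where $\max_i\ell_i=\ell_1=\alpha(t)$ is the triangle given by $\ell_1=\alpha(t)$ and $\ell_2,\ell_3,\ell_4\geq-\varphi(t)$. Its vertices arise by permuting the coordinates of $(t,t,\varphi(t))$. Thus it lies in $K_\varphi$, and $\ell_2,\ell_3,\ell_4<m$ on it. It follows that $K_\varphi=L$ is the disjoint union of the octahedron and four congruent caps. The triangle has area $\frac{\sqrt3}2d(t)^2$, and its plane is at distance $\alpha(t)/\sqrt3$ from the origin. Therefore, the volume of a cap is
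$$
\frac12\int_0^pd^2(3+d')=\frac32\int_0^pd^2-\frac{m^3}6,
$$
and summation yields the lemma.
\end{proof}

\begin{lemma}\label{width}
Let $\varphi$ be a profile with $\varphi'\geq -1$, $3p+m=\sqrt3$ and $p\geq 0.41$. If
\begin{equation}\label{cross}
\varphi(s)+\varphi(t)\geq N(s,t)\mbox{ \ for }s,t\in\left[0,\tfrac16\right],
\end{equation}
then $w(K_\varphi)=1$.
\end{lemma}
\begin{proof}
Since $-m\leq\ell_1\leq 3p$ on $K_\varphi$, we have $w(K_\varphi)\leq 1$. The function $W(u)=h_{K_\varphi}(u)+h_{K_\varphi}(-u)$ is invariant under all permutations and sign changes of the coordinates. Hence it suffices to prove $W(u)\geq\|u\|$ for $u=u(a,b)$ where $0\leq b\leq a$ and $a+b\leq 2$. The points $(s,s,\varphi(s))$ and $(-t,t,-\varphi(t))$ of $K_\varphi$ show that
$$
W(u)\geq \varphi(s)+\varphi(t)+as+bt\mbox{ \ for }s,t\in[0,p].
$$
We observe that $m\geq\frac12$ by \eqref{cross}, and that $\|u\|$ is a convex function of $(a,b)$.

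\medskip
\noindent{\bf Case 1 } $a\leq\frac13$

Let $s=a/(2\|u\|)$ and $t=b/(2\|u\|)$. Then $N(s,t)=1/\|u\|$ and $as+bt=\|u\|-1/\|u\|$, so \eqref{cross} gives the claim.

\medskip
\noindent{\bf Case 2 } $a\geq\frac13$ and $b\leq\frac14$

Choosing $s=p$ and $t=0$, it is enough to check $p(1+a)+m\geq\|u\|$ at the four vertices of this region. At $(2,0)$, both sides equal $\sqrt3$. At $(\frac13,0)$ and $(\frac13,\frac14)$, the left hand side exceeds $1.046$ and $\|u\|<1.043$. At $(\frac74,\frac14)$, it exceeds $1.62$ and $\|u\|<1.61$.

\medskip
\noindent{\bf Case 3 } $a\geq\frac13$ and $b\geq\frac14$

Choosing $s=t=p$, it is enough to check $p(2+a+b)\geq\|u\|$ at $(\frac13,\frac14)$, $(\frac74,\frac14)$ and $(\frac13,\frac53)$. At the first point, the left hand side exceeds $1.05$. At the other two, it is at least $1.64$ and $\|u\|<1.61$.
\end{proof}

\section{About the Heil body}
\label{secHeil}

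Let $c(t)=\sqrt{1-2t^2}-\frac12$, and let
$$
p_0=\frac{2\sqrt3-1}6=0.41068\ldots\mbox{ \ and \ }t_0=\frac{5\sqrt3-6}{21}=0.12667\ldots
$$
The body $H$ is the convex hull of the $G$-images of $(p_0,p_0,p_0)$ and of the points $(t,t,c(t))$ with $0\leq t\leq c(t)$. Using $\sqrt{1-2t_0^2}=(5\sqrt3+12)/21$, one checks that the tangent to the graph of $c$ at $t_0$ passes through $(p_0,p_0)$. Its slope is $-k_0$ where $k_0=0.2575\ldots$

Let $\varphi_0$ be the profile that equals $c$ on $[0,t_0]$ and follows this tangent on $[t_0,p_0]$. If $0\leq t\leq c(t)$, then $(t,t,c(t))$ lies between $(t,t,t)$ and $(t,t,\varphi_0(t))$; therefore, $H=K_{\varphi_0}$. The function $d_0(t)=\varphi_0(t)-t$ satisfies $d_0(t_0)=\frac5{14}$, and elementary integration gives
\begin{equation}\label{numbers}
\int_0^{t_0}d_0=0.0546\ldots,\qquad \int_0^{p_0}d_0=0.1053\ldots,\qquad V(H)=J(\varphi_0)=0.29845\ldots
\end{equation}

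We now enlarge the octahedron and lower the tips. For $0\leq\varepsilon\leq 3\cdot10^{-5}$, let
$$
m_\varepsilon=\tfrac12+\varepsilon\mbox{ \ and \ }p_\varepsilon=p_0-\tfrac{\varepsilon}3,
$$
so that $3p_\varepsilon+m_\varepsilon=\sqrt3$. The value at $p_\varepsilon$ of the tangent to $c-\varepsilon$ at $t$ is strictly decreasing in $t\in[0,t_0]$. It exceeds $0.411$ for $t=\frac18$, and it equals $p_\varepsilon-\frac13(2-k_0)\varepsilon$ for $t=t_0$. Hence the tangent passes through $(p_\varepsilon,p_\varepsilon)$ for a unique $t=t_\varepsilon\in(\frac18,t_0]$, which depends continuously on $\varepsilon$. It follows that $\kappa_\varepsilon=c(t_\varepsilon)-\varepsilon-t_\varepsilon$ and $\lambda_\varepsilon=p_\varepsilon-t_\varepsilon$ satisfy
\begin{equation}\label{kappa}
0.357<\kappa_\varepsilon<0.3593\mbox{ \ and \ }0.283<\lambda_\varepsilon<0.2857.
\end{equation}

It remains to join the point $(0,m_\varepsilon)$ to the graph of $c-\varepsilon$ without violating \eqref{cross}. Let $\omega$ be the measure on $[0,\frac16]^2$ with density $-\partial_s\partial_tN=4stN(s,t)^{-3}$. This density is between $4st$ and $4.8st$, and
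\begin{equation}\label{slack}
c(s)+c(t)-N(s,t)=\omega([0,s]\times[0,t]).
\end{equation}

For $0<\eta\leq t_0$, a \emph{pairing} of $[0,\eta]$ is a decreasing $2$-Lipschitz map $s\mapsto s^*$ of $[0,\eta]$ onto itself such that $s^{**}=s$ and $s+s^*\leq\eta$. We put $s^*=0$ for $s>\eta$. To a pairing, we associate
$$
E=\{(s,t)\colon 0\leq s\leq \eta,\ 0\leq t\leq s^*\},\qquad
\varepsilon=\tfrac12\,\omega(E),\qquad
g(s)=\varepsilon-\omega\big(E\cap([0,s]\times\R)\big).
$$
Here $\varepsilon\leq\eta^4/10<3\cdot10^{-5}$. The function $g$ decreases from $\varepsilon$ to $-\varepsilon$ on $[0,\eta]$, and is constant afterwards.

\begin{prop}\label{pairing}
Given a pairing with $\eta\leq t_\varepsilon$, let $\varphi=c+g$ on $[0,t_\varepsilon]$, and let $\varphi$ be linear on $[t_\varepsilon,p_\varepsilon]$ with $\varphi(p_\varepsilon)=p_\varepsilon$. Then $\varphi$ is a profile, and
\begin{description}
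\item[(i)] on $[0,t_\varepsilon]$, the derivative $\varphi'(s)=-2s/N(s,s^*)$ is strictly decreasing;
\item[(ii)] $\varphi(s)+\varphi(s^*)=N(s,s^*)$ for $s\in[0,t_\varepsilon]$;
\item[(iii)] $w(K_\varphi)=1$ and $V(K_\varphi)=J(\varphi)$;
\item[(iv)] $|\varphi-\varphi_0|\leq\varepsilon$ on $[0,p_\varepsilon]$, and $V(K_\varphi)\geq V(H)-\varepsilon$.
\end{description}
\end{prop}
\begin{proof}
We have $g'(s)=2s/N(s,0)-2s/N(s,s^*)$ and $c'(s)=-2s/N(s,0)$, which gives the formula in (i). As the pairing is $2$-Lipschitz, the logarithmic derivative of $2s/N(s,s^*)$ is at least $\frac1s-4s^*N(s,s^*)^{-2}>0$ almost everywhere, proving (i). By the choice of $t_\varepsilon$, the function $\varphi$ is $C^1$. Hence it is a profile, and $\varphi'\geq-k_0$.

Since $E$ is symmetric in the diagonal, \eqref{slack} and inclusion--exclusion yield
$$
(c+g)(s)+(c+g)(t)-N(s,t)=
\omega\big(E\cap((s,\infty)\times(t,\infty))\big)+\omega\big(([0,s]\times[0,t])\setminus E\big)
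$$
for $s,t\in[0,\frac16]$. The right hand side is non-negative, and it vanishes if $t=s^*$. We obtain (ii), and also \eqref{cross} because $\varphi\geq c+g$. Now (iii) follows from Lemmas~\ref{volume} and \ref{width}.

On $[0,t_\varepsilon]$, we have $\varphi-\varphi_0=g$. On $[t_\varepsilon,p_\varepsilon]$, the function $\varphi-\varphi_0+\varepsilon$ is convex, vanishes together with its derivative at $t_\varepsilon$, and equals $\frac13(2-k_0)\varepsilon$ at $p_\varepsilon$. Therefore,
\begin{equation}\label{tail}
0\leq\varphi(t)-\varphi_0(t)+\varepsilon\leq 0.6\,\varepsilon\cdot\frac{t-t_\varepsilon}{\lambda_\varepsilon}\mbox{ \ for }t\in[t_\varepsilon,p_\varepsilon],
\end{equation}
and $|\varphi-\varphi_0|\leq\varepsilon$. Extending $d(t)=\varphi(t)-t$ by zero to $[0,p_0]$, we have $d\geq d_0-\varepsilon$, and so $d^2\geq d_0^2-2\varepsilon d_0$. Thus \eqref{numbers} gives $J(\varphi)-J(\varphi_0)\geq\frac{\varepsilon}2-12\cdot0.106\,\varepsilon\geq-\varepsilon$.
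\end{proof}

\section{Proof of Theorem~\ref{counter}}

For $0<\eta\leq\frac1{10}$, we apply Proposition~\ref{pairing} to the pairing $s^*=\eta-s$, which is allowed as $t_\varepsilon>\frac18$. The resulting body satisfies $w(K_\varphi)=1$. Since $E$ is now a triangle with $\int_Est\,ds\,dt=\eta^4/24$, we have $\varepsilon\geq\eta^4/12$.

Let $e=\varphi-\varphi_0$. Using $|e|\leq\varepsilon$ and $p_\varepsilon<p_0$, we deduce that
\begin{equation}\label{variation}
V(K_\varphi)-V(H)\leq\frac{\varepsilon}2+4\varepsilon^2-12\varepsilon\int_0^{p_\varepsilon}d_0+12\int_0^{p_\varepsilon}d_0(e+\varepsilon).
\end{equation}
The first integral exceeds $0.105$ by \eqref{numbers}. In the second one, the integrand vanishes on $[\eta,t_\varepsilon]$.

On $E$, we have $N^2\geq0.98$, so the density of $\omega$ is at most $4.14\,st$. As $d_0\leq\frac12$, Fubini's theorem yields
$$
12\int_0^\eta d_0(e+\varepsilon)\leq6\int_0^\eta(g+\varepsilon)=6\int_Es\,d\omega\leq 6\cdot 4.14\cdot\frac{\eta^5}{60}<0.5\,\varepsilon.
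$$
On $[t_\varepsilon,p_\varepsilon]$, we have $d_0(t)\leq\kappa_\varepsilon(p_\varepsilon-t)/\lambda_\varepsilon+\varepsilon$. It follows from \eqref{kappa} and \eqref{tail} that
$$
12\int_{t_\varepsilon}^{p_\varepsilon}d_0(e+\varepsilon)\leq0.6\,\varepsilon\,(2\kappa_\varepsilon\lambda_\varepsilon+6\varepsilon\lambda_\varepsilon)<0.125\,\varepsilon.
$$
Substituting these estimates into \eqref{variation}, we conclude that
$$
V(K_\varphi)-V(H)<(0.5+4\varepsilon-1.26+0.5+0.125)\,\varepsilon<-\frac{\varepsilon}8\leq-\frac{\eta^4}{96}.
$$
For $\eta=\frac1{10}$, this is less than $-10^{-6}$. If $\eta$ tends to zero, then $K_\varphi$ tends to $H$ by Proposition~\ref{pairing}~(iv). \hfill$\Box$

\section{Convex bodies with tetrahedral symmetry}
\label{secsym}

First we single out the pairing that gives the extremal body.

\begin{prop}\label{balanced}
There exists a pairing with $\eta<t_\varepsilon$ such that the profile $\widetilde\varphi$ provided by Proposition~\ref{pairing} and $\widetilde d(t)=\widetilde\varphi(t)-t$ satisfy
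\begin{align}
\label{reverse}
\int_0^{s^*}\widetilde d&=\int_s^\eta\widetilde d\mbox{ \ \ for }s\in[0,\eta],\\
\label{balance}
2m_\varepsilon^2-\frac23\kappa_\varepsilon^2&=4\kappa_\varepsilon\lambda_\varepsilon+12\int_\eta^{t_\varepsilon}\widetilde d.
\end{align}
\end{prop}
\begin{proof}
For $0\leq\varepsilon\leq3\cdot10^{-5}$, the number $B_\varepsilon=2m_\varepsilon^2-\frac23\kappa_\varepsilon^2-4\kappa_\varepsilon\lambda_\varepsilon$ lies in $(0.002,0.012)$ by \eqref{kappa}. Hence there is a unique $\eta_\varepsilon\in(0,t_\varepsilon)$ with
$$
12\int_{\eta_\varepsilon}^{t_\varepsilon}(c(t)-\varepsilon-t)\,dt=B_\varepsilon,
$$
and $\eta_\varepsilon$ is continuous in $\varepsilon$.

Let $\mathcal X\subset C[0,t_0]$ be the compact convex set of all non-increasing $1$-Lipschitz functions $\gamma$ with $\gamma(0)\geq0$ and $|\gamma|\leq3\cdot10^{-5}$. For $\gamma\in\mathcal X$, let $\eta=\eta_{\gamma(0)}$ and $\varrho(t)=c(t)+\gamma(t)-t$. Since $\varrho$ is decreasing with values in $(0.35,0.51)$, the equation
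$$
\int_0^s\varrho+\int_0^{s^*}\varrho=\int_0^\eta\varrho
$$
defines a pairing of $[0,\eta]$. The function $g$ associated to this pairing lies in $\mathcal X$, and it depends continuously on $\gamma$. By Schauder's fixed point theorem, $g=\gamma$ for some $\gamma\in\mathcal X$. In this case, $\varepsilon=\gamma(0)$, $\eta=\eta_\varepsilon$, and $\varrho=\widetilde d$ on $[0,t_\varepsilon]$, as required.
\end{proof}

We fix such a pairing, and define
$$
\widetilde H=K_{\widetilde\varphi}.
$$
Theorem~\ref{symmetric} will show that this body does not depend on the choice made.

Next we attach two profiles to an arbitrary $G$-invariant convex body $K$. Let $3p=h_K(1,1,1)$ and $3q=h_{-K}(1,1,1)$. Averaging a support point over the permutations of the coordinates shows that $(p,p,p)\in K$. For $t\in[0,p]$, we set
$$
K_t=\{(\xi,\zeta)\in[0,\infty)^2\colon(t+\xi,t,t+\zeta)\in K\},\qquad
d_+(t)=\sqrt{2A(K_t)},\qquad \varphi_+(t)=t+d_+(t),
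$$
and for $a\geq0$, we set $f_+(a)=\max_t(\varphi_+(t)+at)$. The same construction for $-K$ yields $d_-$ and $\varphi_-$ on $[0,q]$, and the function $f_-$.

\begin{lemma}\label{slices}
The functions $\varphi_+$ and $\varphi_-$ are profiles, and the following hold.
\begin{description}
\item[(i)] They take the same value $m$ at $0$, and $m\leq 3q$.
\item[(ii)] $V(K)=6\int_0^pd_+^2+6\int_0^qd_-^2$.
\item[(iii)] If $0\leq a,b<\frac25$, then $h_K(u(a,b))\leq\max\{f_+(a),f_-(b)\}$. If in addition $h_K(u(a,b))=f_+(a)>f_-(b)$, then $(t,t,\varphi_+(t))\in K$ for some $t$ with $\varphi_+(t)+at=f_+(a)$.
\end{description}
\end{lemma}
\begin{proof}
The sets $K_t$ are parallel sections of a convex body, so $d_+$ is concave and continuous by the Brunn--Minkowski inequality. Each $K_t$ contains the origin $o$ and is symmetric in the diagonal, and $K_p=\{o\}$. Since $G$ contains the map $(x,y,z)\mapsto(-y,-x,z)$, convexity yields that
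\begin{equation}\label{slide}
(x,y,z)\in K\mbox{ and }0\leq r\leq x+y\mbox{ \ imply \ }(x-r,y-r,z)\in K.
\end{equation}
Thus if $(\xi,\zeta)\in K_t$ and $0\leq r\leq t$, then $K_{t-r}$ contains $(\xi,\zeta+r)$. It contains $(\xi+r,\zeta)$ by symmetry, and then $(\xi,\zeta)$ because $o\in K_{t-r}$. In other words, $K_{t-r}\supset K_t+r\conv\{o,(1,0),(0,1)\}$. The Brunn--Minkowski inequality gives $d_+(t-r)\geq d_+(t)+r$. Hence $\varphi_+$, and likewise $\varphi_-$, is a profile.

The body $-K$ is the mirror image of $K$ in the plane $y=0$. Therefore $(-K)_0=K_0$, and $\xi+\zeta\leq3q$ on this set, which proves (i).

The cone $C=\{z\geq x\geq|y|\}$ is a fundamental chamber of the reflection group $G$. The cone $\{x\geq |y|,\ z\geq|y|\}$ consists of two chambers, so it contains one twelfth of the volume of $K$. Integrating with respect to $y$, we obtain (ii).

Let $(x,y,z)\in K\cap C$ with $y\geq0$, and let $\xi=x-y$ and $\zeta=z-y$. As $(\frac{x+y}2,\frac{x+y}2,z)\in K$, we have $(y,y,z)\in K$ by \eqref{slide}. Thus $K_y$ contains $o$, $(0,\zeta)$, $(\xi,\zeta)$, $(\zeta,\xi)$ and $(\zeta,0)$. Since $0\leq\xi\leq\zeta$, we deduce that
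$$
d_+(y)^2\geq\zeta^2+2\xi\zeta-\xi^2\geq\left(\zeta+\tfrac25\xi\right)^2,
$$
and in turn that
$$
\langle u(a,b),(x,y,z)\rangle=z+\tfrac{a+b}2\,\xi+ay\leq z+\tfrac25\,\xi+ay\leq\varphi_+(y)+ay\leq f_+(a).
$$
Equality throughout forces $x=y$ and $z=\varphi_+(y)$. If $(x,y,z)\in K\cap C$ and $y\leq0$, then the same argument for $(x,-y,z)\in-K$ bounds the scalar product by $f_-(b)$. Finally, as $u(a,b)\in C$, the maximum of $\langle u(a,b),\cdot\rangle$ over any $G$-orbit is attained in $C$, and (iii) follows.
\end{proof}

The last lemma of the section measures the cost of a bulge in a profile.

\begin{lemma}\label{bulge}
Let $\varphi$ be a profile on $[0,p]$, and let $a>0$ satisfy $(1+a)p\leq m$. If $\max_t(\varphi(t)+at)=m+\Delta$, then
$$
6\int_0^pd^2\geq2m^2p+\frac2a\,(2m-(1+a)p)(m-p)\,\Delta.
$$
\end{lemma}
\begin{proof}
Let the maximum be attained at $r$, and let $d_1=d(r)=m+\Delta-(1+a)r$. The graph of $d$ lies above the broken line through $(0,m)$, $(r,d_1)$ and $(p,0)$, and hence
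\begin{align*}
6\int_0^pd^2&\geq2r(m^2+md_1+d_1^2)+2(p-r)d_1^2\\
&=2m^2p+2(m+d_1)\big(r(m-(1+a)p)+p\Delta\big).
\end{align*}
Here $d_1\geq m-(1+a)p$, and $r\geq\Delta/a$ because $\varphi(r)\leq m$.
\end{proof}

\section{Proof of Theorem~\ref{symmetric}}

Let $K$ be a $G$-invariant convex body with $w(K)=1$. We may assume that $V(K)\leq V(H)<0.2985$, because the theorem for such bodies, applied to $H$, gives $V(\widetilde H)\leq V(H)$. We keep the notation of Section~\ref{secsym}, and after possibly replacing $K$ by $-K$, we assume that $q\leq p$.

The plan is to merge $\varphi_+$ and $\varphi_-$ into one profile, and to compare it with $\widetilde\varphi$ using \eqref{reverse} and \eqref{balance}. The errors caused by the bulge of $\varphi_-$ are paid for by Lemma~\ref{bulge}.

\medskip
\noindent{\bf Step 1 } {\it Bounds on $m$, $p$ and $q$.}

The width of $K$ in the direction $(1,1,1)$ shows that $p+q\geq1/\sqrt3$. Since $f_\pm\geq m$, Lemma~\ref{slices}~(iii) for $K$ and $-K$ yields
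\begin{equation}\label{dual}
\|u(a,b)\|\leq f_+(a)+f_+(b)+(f_-(a)-m)+(f_-(b)-m)\mbox{ \ for }0\leq a,b<\tfrac25.
\end{equation}
As $f_\pm(0)=m$, we have $m\geq\frac12$. Lemma~\ref{slices}~(ii) and concavity give $V(K)\geq2m^2(p+q)$, and hence
$$
m<0.5085\mbox{ \ and \ }p+q<0.597.
$$

Suppose that $p\leq\frac38$. We apply Lemma~\ref{bulge} with $a=\frac13$ to both profiles, and use \eqref{dual} with $(a,b)=(\frac13,0)$. It follows that
$$
V(K)\geq\frac{2m^2}{\sqrt3}+\frac38\left(\sqrt{\frac{19}{18}}-2m\right).
$$
The right hand side is increasing for $m\geq\frac12$, and exceeds $0.2989$ at $m=\frac12$, which is a contradiction. Therefore, $p>\frac38$ and $q<0.222$. For $\Delta=f_-(0.36)-m\geq 0$, Lemma~\ref{bulge} now gives
\begin{equation}\label{minus}
6\int_0^qd_-^2\geq2m^2q+1.07\,\Delta.
\end{equation}

\medskip
\noindent{\bf Step 2 } {\it Merging the profiles.}

Let $\bar p=p+q-\frac m3$. Then $\bar p\geq p$ by Lemma~\ref{slices}~(i), and
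\begin{equation}\label{barp}
0.4078<\frac{\sqrt3-m}3\leq\bar p<m.
\end{equation}
If $\bar p=p$, then let $\bar\varphi=\varphi_+$. Otherwise, we take the line through $(\bar p,\bar p)$ that supports the graph of $\varphi_+$ from above, say at $r\in[0,p]$. We let $\bar\varphi$ equal $\varphi_+$ on $[0,r]$ and follow this line on $[r,\bar p]$. In both cases, $\bar\varphi$ is a profile with $\bar\varphi(0)=m$, and $\bar\varphi\geq\varphi_+$ on $[0,p]$.

In the second case, $\bar d(t)=\bar\varphi(t)-t$ satisfies
$$
6\int_r^{\bar p}\bar d^2-6\int_r^pd_+^2\leq2d_+(r)^2(\bar p-r)-2d_+(r)^2(p-r)\leq2m^2(\bar p-p)=2m^2q-\frac23m^3.
$$
Thus Lemma~\ref{slices}~(ii) and \eqref{minus} imply in both cases that
\begin{equation}\label{merge}
V(K)\geq J(\bar\varphi)+1.07\,\Delta,
\end{equation}
where the inequality is strict unless $\bar p=p$ or $\bar\varphi$ is linear.

\medskip
\noindent{\bf Step 3 } {\it The width condition.}

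Let $a_0=0$, and for $0<t\leq t_0$, let $-a_t$ be the right derivative of $\bar\varphi$ at $t$. Concavity and \eqref{barp} yield
$$
0\leq a_t\leq\frac{m-\bar p}{\bar p-t_0}<0.36\mbox{ \ and \ }f_+(a_t)\leq\bar\varphi(t)+a_tt.
$$
As $(s+t,s-t,N(s,t))$ is a unit vector, we have $\|u(a_s,a_t)\|\geq a_ss+a_tt+N(s,t)$. We deduce from \eqref{dual} that
$$
\bar\varphi(s)+\bar\varphi(t)\geq N(s,t)-2\Delta\mbox{ \ for }s,t\in[0,t_0],
$$
where $2\Delta$ can be replaced by $\Delta$ if $t=0$.

From now on, $\eta$, $\varepsilon$ and $s^*$ refer to the pairing of Proposition~\ref{balanced}, and we abbreviate $\kappa=\kappa_\varepsilon$ and $\lambda=\lambda_\varepsilon$. Let $e=\bar\varphi-\widetilde\varphi$ on $[0,t_\varepsilon]$, let $\mu=e(0)=m-m_\varepsilon$, and let $\nu=e(t_\varepsilon)$. Subtracting the identity of Proposition~\ref{pairing}~(ii), we obtain
\begin{equation}\label{primal}
e(s)+e(s^*)\geq-2\Delta\mbox{ \ on }[0,\eta],\qquad e(s)+\mu\geq-\Delta\mbox{ \ on }[\eta,t_\varepsilon].
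\end{equation}

\medskip
\noindent{\bf Step 4 } {\it Comparison with $\widetilde H$.}

Since $m,m_\varepsilon\geq\frac12$, we have $\frac23(m^3-m_\varepsilon^3)\geq2m_\varepsilon^2\mu+\mu^2$. By \eqref{barp}, we have $\bar p-t_\varepsilon\geq\lambda-\frac\mu3>\frac14$. Therefore, concavity gives
\begin{align*}
6\int_{t_\varepsilon}^{\bar p}(\bar\varphi(t)-t)^2\,dt-6\int_{t_\varepsilon}^{p_\varepsilon}\widetilde d^{\,2}
&\geq2(\kappa+\nu)^2\left(\lambda-\frac\mu3\right)-2\kappa^2\lambda\\
&\geq4\kappa\lambda\nu-\frac23\kappa^2\mu-\frac43\kappa\mu\nu+\frac12\nu^2.
\end{align*}
The quadratic form $\mu^2-\frac43\kappa\mu\nu+\frac12\nu^2$ is non-negative by \eqref{kappa}. It follows that
$$
J(\bar\varphi)-J(\widetilde\varphi)\geq\Lambda+6\int_0^{t_\varepsilon}e^2
\mbox{ \ for \ }
\Lambda=\left(2m_\varepsilon^2-\frac23\kappa^2\right)\mu+4\kappa\lambda\nu+12\int_0^{t_\varepsilon}\widetilde d\,e.
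$$
According to \eqref{reverse}, the pairing preserves the measure $\widetilde d(s)\,ds$ on $[0,\eta]$. Using \eqref{balance} and then \eqref{primal}, we get
\begin{align*}
\Lambda&=4\kappa\lambda(\nu+\mu)+12\int_\eta^{t_\varepsilon}\widetilde d\,(e+\mu)+6\int_0^\eta\widetilde d(s)\,(e(s)+e(s^*))\,ds\\
&\geq-\left(4\kappa\lambda+12\int_0^{t_\varepsilon}\widetilde d\right)\Delta\geq-(0.411+0.657)\,\Delta,
\end{align*}
where the last step relies on \eqref{numbers}, \eqref{kappa} and $\widetilde d\leq d_0+\varepsilon$. Together with \eqref{merge}, this proves
\begin{equation}\label{final}
V(K)-V(\widetilde H)\geq0.002\,\Delta+6\int_0^{t_\varepsilon}e^2\geq0.
\end{equation}

\medskip
\noindent{\bf Step 5 } {\it The case of equality.}

Let $V(K)=V(\widetilde H)$. Then \eqref{final} shows that $\Delta=0$, and that $\bar\varphi=\widetilde\varphi$ on $[0,t_\varepsilon]$. Since $\bar\varphi$ is not linear and equality holds in \eqref{merge}, we have $\varphi_+=\bar\varphi$ and $p=\bar p\geq p_\varepsilon$. In particular, $(p_\varepsilon,p_\varepsilon,p_\varepsilon)\in K$.

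For $0<s<t_\varepsilon$, let $a=2s/N(s,s^*)$, $b=2s^*/N(s,s^*)$ and $u=u(a,b)$. By Proposition~\ref{pairing}~(i) and (ii), the maximum defining $f_+(a)$ is attained only at $s$, and
$$
f_+(a)+f_+(b)=N(s,s^*)+as+bs^*=\|u\|.
$$
As $\Delta=0$, Lemma~\ref{slices}~(iii) gives $h_K(u)\leq f_+(a)$ and $h_K(-u)\leq f_+(b)$. Hence $w(K)=1$ forces $h_K(u)=f_+(a)>m=f_-(b)$, and the same lemma yields $(s,s,\widetilde\varphi(s))\in K$. We conclude that $\widetilde H\subset K$, and as the volumes agree, $K=\widetilde H$. \hfill$\Box$

\medskip
\noindent{\bf Remark } Theorem~\ref{symmetric}, the proof of Theorem~\ref{counter} and Proposition~\ref{pairing}~(iv) give the bounds $10^{-6}<V(H)-V(\widetilde H)<3\cdot10^{-5}$ quoted in the Introduction.

\section{Proof of Theorem~\ref{lower}}

In a body without symmetries, we look for a square in place of the octahedron. Existence theorems of this type for affine diameters are due to Makeev \cite{Mak03} and Makeev, Zvagel'skii \cite{MaZ13}, and we claim no priority for the next two statements. We prove them by the standard method of counting the zeros of a test map (compare Chan, Chen, Frick, Hull \cite{CCFH19}).

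\begin{lemma}\label{topology}
If $\Phi\colon S^2\to\R^3$ is continuous and even, then $\Phi(u)=\Phi(v)$ for some orthogonal $u,v\in S^2$.
\end{lemma}
\begin{proof}
Let $F$ be the closed $3$-manifold of orthonormal pairs $(u,v)$. The group $D$ of order $8$ generated by the sign changes of $u$ and $v$ and by their interchange acts freely on $F$. We let the sign changes act trivially on $\R^3$, and the interchange act by $-1$. Then $(u,v)\mapsto\Phi(u)-\Phi(v)$ is equivariant, so it is a section of the rank three vector bundle $(F\times\R^3)/D$ over $F/D$. It suffices to find a smooth section with an odd number of zeros, all of them non-degenerate. Indeed, the mod $2$ Euler number of the bundle is then non-zero, and every continuous section vanishes somewhere.

We consider the section formed by the three entries above the diagonal of the symmetric matrix $M=uu^\top-vv^\top$. The eigenvalues $1,-1,0$ of $M$ are simple, so $M$ is diagonal exactly when $u$ and $v$ lie on coordinate axes. There are $24$ such pairs, and they give three points of $F/D$. The tangent vectors to $F$ at $(u,v)$ are the pairs $(\Omega u,\Omega v)$ with $\Omega$ skew-symmetric, and the corresponding derivative of $M$ is $\Omega M-M\Omega$. If $M$ is diagonal, then the entries of this derivative are $\Omega_{ij}(M_{jj}-M_{ii})$. As the $M_{ii}$ are distinct, the three zeros are non-degenerate.
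\end{proof}

\begin{prop}\label{square}
Any convex body $K\subset\R^3$ contains a square whose diagonals have length $w(K)$.
\end{prop}
\begin{proof}
Let $0<\varrho<w(K)$. For any $u\in S^2$, the interior of $K$ contains a segment of length $\varrho$ parallel to $u$, and hence $(K-\frac\varrho2u)\cap(K+\frac\varrho2u)$ is a convex body. Its centroid $\Phi(u)$ is even in $u$, and is continuous by dominated convergence. For the vectors $u$ and $v$ provided by Lemma~\ref{topology}, the points $\Phi(u)\pm\frac\varrho2u$ and $\Phi(v)\pm\frac\varrho2v$ of $K$ are the vertices of a square. We let $\varrho$ tend to $w(K)$, and use compactness.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{lower} }
We may assume that the square $Q\subset K$ of Proposition~\ref{square} is centered at the origin. If $v_1,v_2\in S^2$ are the directions of its sides, then
$$
h_Q(u)=\frac{w(K)}{2\sqrt2}\big(|\langle u,v_1\rangle|+|\langle u,v_2\rangle|\big).
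$$
The surface area measure $S_K$ satisfies $3V(K)=\int_{S^2}h_K\,dS_K$ and $A(K|v^\bot)=\frac12\int_{S^2}|\langle u,v\rangle|\,dS_K(u)$ for $v\in S^2$ (see Schneider \cite[Chapter~5]{Sch14}). Since $h_K\geq h_Q$, we deduce that
$$
3V(K)\geq\frac{w(K)}{\sqrt2}\left(A(K|v_1^\bot)+A(K|v_2^\bot)\right),
$$
which implies the first inequality. The second one follows from \eqref{Pal}, because the minimal width of any projection of $K$ is at least $w(K)$.

Finally, we have $V(T)=\frac13$, $w(T)=1$ and $A(T|v^\bot)=\frac14\sum_i|\ell_i(v)|$. By symmetry, we may assume that $v=(x,y,z)\in S^2$ satisfies $x\geq y\geq z\geq0$, and hence $x(x+y+z)\geq1$. It follows that
$$
\sum_{i=1}^4|\ell_i(v)|\geq\max\{4x,\,2(x+y+z)\}\geq\sqrt8.
$$
Thus every projection of $T$ has area at least $1/\sqrt2$, and the first inequality is an equality for $T$. \hfill$\Box$

\end{document}
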